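\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ADV}{\textsc{adversarial}}

\begin{document}

\begin{center}
{\LARGE Short proofs for optimization in graphs\\[4pt] with locational uncertainty}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
Suppose that an adversary places each vertex of a graph at one of at most $\sigma$ given points of a metric space, so as to maximize the total edge length. Bougeret, Omer and Poss proved that a worst placement can be found in time $\Oh(n\cdot tw\cdot\sigma^{\Oh(tw)})$ on graphs with $n$ vertices and treewidth $tw$. Their proof, like the other proofs we know, leaves its hardest step to a linear-time approximation algorithm for treewidth. We give a short proof that includes this step and whose only nontrivial subroutine is a minimum cut computation. We also replace their two $\mathcal{NP}$-hardness reductions, for robust paths and robust spanning trees, by a single one on the real line. This settles the Euclidean spanning tree case, which they left open.

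\bigskip
\noindent\hrulefill

\section{Introduction}

Networks often have to be designed before the positions of their vertices are known. In the model of Bougeret et al.\ (2023), each vertex $i$ of a graph has a finite set $\U_i$ of possible positions in a metric space $(\mathcal M,d)$. A scenario is an element $u$ of $\U=\prod_i\U_i$, and evaluating a set of edges $F$ means computing
\begin{equation}
\tag{\ADV}
c(F)=\max_{u\in\U}\sum_{\{i,j\}\in F}d(u_i,u_j).
\end{equation}
Problems \textsc{LocRob-SP} and \textsc{LocRob-MST} minimize $c(F)$ over the $s$--$t$ paths and the spanning trees of a given graph, respectively. Citovsky et al.\ (2017) studied the same objective for Hamiltonian cycles, and Bougeret et al.\ (2024) give approximation algorithms.

The one theorem of Bougeret et al.\ (2023) states that \ADV{} is solvable in time $\Oh(n\cdot tw\cdot\sigma^{\Oh(tw)})$. Here $n$ and $tw$ are the number of vertices and the treewidth of the graph to be evaluated, and $\sigma=\max_i|\U_i|$. That paper also shows that the two robust problems are $\mathcal{NP}$-hard. We reprove both results.

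Once a decomposition of width $\Oh(tw)$ is available, the theorem follows from classical dynamic programming (Bertel\`e and Brioschi 1972, Scott and Sorkin 2007). The difficulty is that no decomposition is given, and for $\sigma=2$ there is only $2^{\Oh(tw)}n$ time to find one. The algorithm of Robertson and Seymour (1995) is quadratic in $n$, and that of Bodlaender (1996) takes time $2^{\Oh(tw^3)}n$. Bougeret et al.\ therefore invoke the 62-page paper of Bodlaender et al.\ (2016). The simplest substitute we know is due to Korhonen (2021). It repeatedly edits a tree decomposition, bounds the number of edits with a potential function, maintains dynamic programming tables during the edits, and uses the reduction of Bodlaender (1996) as a black box.

The contributions of this note are the following.
\begin{itemize}
\item We prove the theorem in full, with no decomposition algorithm taken for granted. The local improvements and their amortized analysis are replaced by one bottom-up pass. Bodlaender's reduction is replaced by one rule: merge matched vertices and twins. One recurrence replaces nice tree decompositions and their three types of nodes.
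\item We derive the hardness of both robust problems from one instance and one formula. The instance lies on the line, whereas the earlier reduction for spanning trees needs a non-Euclidean metric.
\end{itemize}

Several ingredients are borrowed. The scheme of contracting, recursing and improving is due to Bodlaender (1996). Well-linked edge sets, their uncrossing, and the partition of a set with boundary size $w$ into $2^w$ well-linked sets are taken from Korhonen (2024, 2025), the closest earlier work, which builds on Robertson and Seymour (1991, 1995). Korhonen uses them to compute lean tree decompositions, also within Bodlaender's scheme, and to maintain tree decompositions in amortized time $2^{\Oh(tw)}\log n$ per update. Lemmas~\ref{lem:order} and~\ref{lem:split} are in substance from these papers and are reproved here. Counting neighborhoods, as in Lemma~\ref{lem:pair}, is standard for sparse graphs (Gajarsk\'y et al.\ 2017). What we add is their combination into a short linear-time algorithm.

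Section~\ref{sec:hard} contains the reduction. Section~\ref{sec:exact} states the theorem and gives the recurrence, and Section~\ref{sec:dec} constructs the decomposition. The appendix recalls three elementary facts on treewidth.

\section{Hardness results}
\label{sec:hard}

From Bougeret et al.\ (2023) we keep the reduction from partition and the idea of forcing the adversary to alternate between distant positions.

\begin{proposition}
\label{prop:hard}
\textsc{LocRob-SP} and \textsc{LocRob-MST} are $\mathcal{NP}$-hard, even when $\mathcal M$ is the real line and $\sigma=2$.
\end{proposition}

\begin{proof}
Given positive integers $a_1,\dots,a_m$, it is $\mathcal{NP}$-complete to decide whether $\sum_i\varepsilon_ia_i=0$ for some $\varepsilon\in\{-1,1\}^m$ (Karp 1972). Let $K=2\sum_ia_i$. Build a chain of 4-cycles with junctions $s=z_0,z_1,\dots,z_m=t$ and, for each $i$, two middle vertices $v_i^+,v_i^-$ adjacent to $z_{i-1}$ and $z_i$. Set
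\[
\U_{z_i}=\{-K,K\},\qquad \U_{v_i^\pm}=\{\pm a_i-K,\ \pm a_i+K\}.
\]
Give each edge $e$ incident to $v_i^\pm$ the label $b_e=\pm a_i$, so that $\sum_e|b_e|=2K$. We claim that every connected set of edges $F$ satisfies
\begin{equation}
\label{eq:cost}
c(F)=2K|F|+\Big|\sum_{e\in F}b_e\Big|.
\end{equation}
A scenario gives each vertex a sign, namely that of its term $\pm K$. An edge $e$ has length $|b_e|$ if its ends have equal signs. Otherwise it has length $2K+\eta b_e$, where $\eta$ is the sign of its middle vertex. If some edge of $F$ has equal signs, the total is thus at most $2K(|F|-1)+\sum_e|b_e|=2K|F|$. If none does, then by connectivity all middle vertices of $F$ have the same sign $\eta$, and the total is $2K|F|+\eta\sum_{e\in F}b_e$. Both values of $\eta$ are feasible, which proves~\eqref{eq:cost}.

An $s$--$t$ path visits one middle vertex of each cycle, so it costs $4mK+2|\sum_i\varepsilon_ia_i|$ for some $\varepsilon$. A spanning tree omits one edge of each cycle. The four labels of a cycle sum to zero, so the tree costs $6mK+|\sum_i\varepsilon_ia_i|$ for some $\varepsilon$. In both cases every $\varepsilon$ occurs. The optimal values are therefore $4mK$ and $6mK$ exactly when the partition instance has a solution.
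\end{proof}

\section{Exact solution of \ADV}
\label{sec:exact}

Let $G=(V,E)$ be the graph to be evaluated. We assume that it has an edge, so $tw\ge1$. As usual, reading, adding and comparing distances take unit time.

\begin{theorem}[Bougeret et al.\ 2023]
\label{thm:main}
An optimal solution of \ADV{} can be computed in time $\Oh(n\cdot tw\cdot\sigma^{\Oh(tw)})$. In particular, the problem is fixed-parameter tractable with parameter $tw+\sigma$.
\end{theorem}

Put $k=tw+1$. We add a loop $\{i\}$ at every vertex. Loops have length zero and do not affect treewidth, and we now have $|E|\le kn$.

The \emph{boundary} $\partial A$ of $A\subseteq E$ is the set of vertices incident to both $A$ and $E\setminus A$. The \emph{order} of $A$ is $\lambda(A)=|\partial A|$. Checking one vertex at a time gives $\lambda(A)=\lambda(E\setminus A)$, the inclusions $\partial(A\cup B),\,\partial(A\setminus B)\subseteq\partial A\cup\partial B$, and submodularity:
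\[
\lambda(A\cup B)+\lambda(A\cap B)\le\lambda(A)+\lambda(B).
\]

A \emph{decomposition} of $A$ is a rooted binary tree of nonempty edge sets. Its root is $A$, each internal node is partitioned by its two children, and its leaves are single edges. Its \emph{width} is the largest order of a node. (This is a rooted branch decomposition.) A decomposition of $E$ has fewer than $2kn$ nodes. If its width is $\Oh(k)$, all boundaries can be computed bottom-up in time $k^{\Oh(1)}$ per node: store for each boundary vertex its number of incident edges in the node, and drop the vertex once all its edges are counted.

\begin{proposition}
\label{prop:dec}
A decomposition of $E$ of width at most $6k$ can be computed from $G$ in time $2^{\Oh(k)}n$.
\end{proposition}

Section~\ref{sec:dec} proves this proposition. The theorem follows from it by the usual recurrence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
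If $\sigma=1$, evaluate the only scenario. Otherwise take the decomposition of Proposition~\ref{prop:dec}. For a node $A$ and a placement $u$ of $\partial A$, let $f_A(u)$ be the largest total length of $A$ over the scenarios extending $u$. Leaves are handled by enumeration. If $A$ has children $X$ and $Y$, then every vertex incident to both lies in $\partial X\cap\partial Y$, and $\partial A\subseteq\partial X\cup\partial Y$. Hence
\[
f_A(u)=\max\big\{f_X(v_{|\partial X})+f_Y(v_{|\partial Y}) : v\text{ is a placement of }\partial X\cup\partial Y\text{ extending }u\big\}.
\]
One scan of the at most $\sigma^{12k}$ placements $v$ fills the table $f_A$. Since $\partial E=\emptyset$, the only entry of $f_E$ is $c(E)$, and backtracking gives an optimal scenario. The total time is $2^{\Oh(k)}n+k^{\Oh(1)}\sigma^{12k}n$, which is $\sigma^{\Oh(tw)}n$ because $\sigma\ge2$.
\end{proof}

\section{Computing the decomposition}
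\label{sec:dec}

We shrink the graph by merging pairs of vertices and decompose it recursively. Undoing the merges doubles the width, and one pass over the tree restores it. In this section $G$ is any graph of treewidth less than $k$ with a loop at each vertex. The value of $k$ is used only in the analysis.

\subsection{Well-linked sets}

A \emph{split} of $A\subseteq E$ is a partition $(X,Y)$ of $A$ such that $\lambda(X)<\lambda(A)$ and $\lambda(Y)<\lambda(A)$. Both sides of a split are necessarily nonempty. A set with no split is \emph{well-linked}. Single edges are well-linked, and so is $E$, whose order is zero.

\begin{lemma}
\label{lem:order}
Every well-linked set has order at most $3k$.
\end{lemma}

\begin{proof}
Let $S=\partial A$ and suppose that $|S|>3k$. By fact (iii) of the appendix, $V$ has a partition $(L,Z,R)$ such that $|Z|\le k$, no edge joins $L$ to $R$, and each of $L,R$ contains at most $2|S|/3$ vertices of $S$. Let $X$ consist of the edges of $A$ that meet $L$, and let $Y=A\setminus X$. Then $\partial X\subseteq Z\cup(S\cap L)$ and $\partial Y\subseteq Z\cup(S\cap R)$. Both orders are at most $k+2|S|/3<|S|$, so $(X,Y)$ is a split.
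\end{proof}

Suppose now that $A$ is a disjoint union of $r$ well-linked sets, called \emph{blocks}, and let $S=\partial A$. For a union of blocks $X$, let $D_X$ be the union of their boundaries. If $Y=A\setminus X$, then $S\subseteq D_X\cup D_Y$ and
\begin{equation}
\label{eq:bd}
\partial X=D_X\cap(S\cup D_Y)=(D_X\cap D_Y)\cup(S\setminus D_Y).
\end{equation}
So boundaries can be computed without looking inside the blocks. The same is true of splits.

\begin{lemma}
\label{lem:split}
Given $S$ and the boundaries of the blocks, in time $4^{|S|}(rk)^{\Oh(1)}$ we can either find a split of $A$ into two unions of blocks or conclude that $A$ is well-linked.
\end{lemma}

\begin{proof}
Suppose that $A$ has a split, and choose one, $(X,Y)$, that cuts as few blocks as possible. If it cuts a block $B$, then since $B$ is well-linked we may assume by symmetry that $\lambda(X\cap B)\ge\lambda(B)$. Both $X$ and $E\setminus Y$ meet $B$ in $X\cap B$, so submodularity gives
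\[
\lambda(X\cup B)\le\lambda(X),\qquad \lambda(Y\setminus B)=\lambda\big((E\setminus Y)\cup B\big)\le\lambda(Y).
\]
Thus $(X\cup B,Y\setminus B)$ is a split cutting fewer blocks, a contradiction. It therefore suffices to search among unions of blocks.

Let $H$ be the graph on $D_A$ formed by placing a clique on the boundary of each block. It has at most $3kr$ vertices. For all $P,Q\subseteq S$, compute a minimum vertex set $Z$ meeting every $P$--$Q$ path of $H$, one-vertex paths included. Call $(P,Q)$ \emph{good} if $|Z|<\min(|P|,|Q|)$.

A split $(X,Y)$ into unions of blocks gives the good pair $P=S\cap D_X$, $Q=S\cap D_Y$. Indeed, $D_X\cap D_Y$ meets every $P$--$Q$ path, and by~\eqref{eq:bd} the inequalities $\lambda(X),\lambda(Y)<|S|$ say that its size is less than $|Q|$ and $|P|$.

Conversely, let $(P,Q)$ be good, and let $R$ be the set of vertices reachable from $P\setminus Z$ in $H-Z$. Let $X$ be the union of the blocks whose boundary meets $R$, and let $Y=A\setminus X$. Then $D_X\subseteq R\cup Z$ and $P\subseteq R\cup Z$, while $D_Y$ and $Q$ avoid $R$. By~\eqref{eq:bd}, we get $\partial X\subseteq Z\cup(S\setminus Q)$ and $\partial Y\subseteq Z\cup(S\setminus P)$. Hence $(X,Y)$ is a split.
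\end{proof}

\subsection{Halving the width}

\begin{lemma}
\label{lem:halve}
A decomposition of $E$ of width at most $12k$ can be turned into one of width at most $6k$ in time $2^{\Oh(k)}n$.
\end{lemma}

\begin{proof}
Working from the leaves up, we partition each node $N$ into at most $2^{12k}$ well-linked blocks. Each block is stored with its boundary and with a decomposition of width at most $6k$. A leaf is its own block.

An internal node $N$ is the disjoint union of the at most $2^{12k+1}$ blocks of its children, which we call \emph{old}. We build a binary tree $T_N$ with root $N$ whose leaves are the old blocks. To do so, we apply Lemma~\ref{lem:split} to each node $A$ of $T_N$ that consists of two or more old blocks.
\begin{itemize}
\item[(a)] If a split is found, its two sides become the children of $A$.
\item[(b)] If $A$ is well-linked, its children are any old block $B\subseteq A$ and $A\setminus B$.
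\end{itemize}
Rule (a) decreases the order. Rule (b) creates sets of order at most $\lambda(A)+\lambda(B)\le 6k$, by Lemma~\ref{lem:order}.

The blocks of $N$ are the inclusion-wise maximal well-linked nodes of $T_N$. They partition $N$, because all leaves of $T_N$ are well-linked. Only rule (a) is applied above them, so their depth is at most $\lambda(N)\le12k$ and there are at most $2^{12k}$ of them. Each has order at most $3k$, so all its descendants have order at most $6k$. Its subtree, with the decompositions of the old blocks attached by pointers, is the required decomposition.

The tree $T_N$ has $2^{\Oh(k)}$ nodes, all of order at most $12k$. By~\eqref{eq:bd} and Lemma~\ref{lem:split}, it is built in time $2^{\Oh(k)}$. Finally, the root $E$ is well-linked, so it is its own only block, and we return its decomposition.
\end{proof}

\subsection{Shrinking the graph}

\begin{lemma}
\label{lem:pair}
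If $n\ge2$, then in time $\Oh(kn)$ we can find at least $n/2^{k+3}$ disjoint pairs of vertices such that merging each pair leaves a graph of treewidth less than $k$.
\end{lemma}

\begin{proof}
Ignore loops. Take a maximal matching, and let $C$ be the set of matched vertices. Every other vertex has all its neighbors in $C$. Using radix sort, group the unmatched vertices into classes with equal neighborhoods, and pair them within each class, leaving at most one per class. Output these pairs and the edges of the matching, say $p$ pairs in all. Merging two unmatched vertices with equal neighborhoods amounts to deleting one of them, so the merged graph is a minor of $G$.

To count the classes, consider a rooted tree decomposition with bags of size at most $k$. For $j\in C$, let $t_j$ be the highest node whose bag contains $j$, and let $\beta_j$ be this bag. Take an unmatched vertex $i$ with neighborhood $\Gamma(i)\ne\emptyset$, and choose $j\in\Gamma(i)$ with $t_j$ deepest. We claim that
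\[
i\in\beta_j\quad\text{or}\quad\Gamma(i)\subseteq\beta_j.
\]
Indeed, $i$ shares a bag with $j$, so if $i\notin\beta_j$ then all bags containing $i$ lie below $t_j$. Every $j'\in\Gamma(i)$ then occurs below $t_j$. It also occurs at $t_{j'}$, which is no deeper than $t_j$, so $j'\in\beta_j$.

There are thus at most $1+(k+2^k)|C|$ classes, where $|C|\le2p$. It follows that
\[
n\le 2p+1+2(k+2^k)p\le1+2^{k+2}p,
\]
and $p\ge(n-1)/2^{k+2}\ge n/2^{k+3}$.
\end{proof}

\subsection{Assembling the algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
If $n=1$, then $E$ is a single loop and there is nothing to do. Otherwise let $\varphi:V\to V'$ merge the pairs of Lemma~\ref{lem:pair}, and let $E'=\{\varphi(e):e\in E\}$, with duplicates removed by radix sort. The graph $(V',E')$ has treewidth less than $k$ and a loop at each vertex. Recursively compute a decomposition of $E'$ of width at most $6k$.

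Replace each node $A'$ by $A=\{e\in E:\varphi(e)\in A'\}$. Since $\varphi(\partial A)\subseteq\partial A'$ and $\varphi$ is at most two-to-one, $\lambda(A)\le12k$. Each leaf has become a set of edges on at most four vertices. We divide it arbitrarily into single edges, which creates only sets of order at most $4$. We now have a decomposition of $E$ of width at most $12k$, and Lemma~\ref{lem:halve} brings the width down to $6k$.

Apart from the recursive call, this takes time $2^{\Oh(k)}n$. Since $|V'|\le(1-2^{-k-3})n$, the total time is at most $2^{\Oh(k)}n\sum_{\ell\ge0}(1-2^{-k-3})^\ell=2^{\Oh(k)}n$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} uses no property of $d$, so it covers any sum of pairwise terms over finite domains. Proposition~\ref{prop:dec} can also stand in for the algorithms of Bodlaender et al.\ (2016) and Korhonen (2021) whenever a constant-factor approximation of the width suffices. Its approximation factor is larger than theirs, which affects only the constant hidden in $\sigma^{\Oh(tw)}$. Like the reductions it replaces, Proposition~\ref{prop:hard} shows only weak $\mathcal{NP}$-hardness.

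\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bertel\`e U, Brioschi F (1972) \emph{Nonserial Dynamic Programming} (Academic Press).
\item Bodlaender HL (1996) A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25(6):1305--1317.
\item Bodlaender HL, Drange PG, Dregi MS, Fomin FV, Lokshtanov D, Pilipczuk M (2016) A $c^kn$ 5-approximation algorithm for treewidth. \emph{SIAM J. Comput.} 45(2):317--378.
\item Bougeret M, Omer J, Poss M (2023) Optimization problems in graphs with locational uncertainty. \emph{INFORMS J. Comput.}, doi:10.1287/ijoc.2023.1276. arXiv:2109.00389.
\item Bougeret M, Omer J, Poss M (2024) Approximating optimization problems in graphs with locational uncertainty. \emph{Discrete Math. Theor. Comput. Sci.} 26(3). arXiv:2206.08187.
\item Citovsky G, Mayer T, Mitchell JSB (2017) TSP with locational uncertainty: The adversarial model. \emph{SoCG 2017}, 32:1--32:16.
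\item Gajarsk\'y J, Hlin\v{e}n\'y P, Obdr\v{z}\'alek J, Ordyniak S, Reidl F, Rossmanith P, S\'anchez Villaamil F, Sikdar S (2017) Kernelization using structural parameters on sparse graph classes. \emph{J. Comput. Syst. Sci.} 84:219--242.
\item Karp RM (1972) Reducibility among combinatorial problems. \emph{Complexity of Computer Computations}, 85--103 (Plenum Press).
\item Korhonen T (2021) A single-exponential time 2-approximation algorithm for treewidth. \emph{FOCS 2021}. arXiv:2104.07463.
\item Korhonen T (2024) Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more. arXiv:2411.02658.
\item Korhonen T (2025) Dynamic treewidth in logarithmic time. arXiv:2504.02790.
\item Robertson N, Seymour PD (1986) Graph minors. II. Algorithmic aspects of tree-width. \emph{J. Algorithms} 7(3):309--322.
\item Robertson N, Seymour PD (1991) Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52(2):153--190.
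\item Robertson N, Seymour PD (1995) Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63(1):65--110.
\item Scott AD, Sorkin GB (2007) Linear-programming design and analysis of fast algorithms for Max 2-CSP. \emph{Discrete Optim.} 4:260--287.
\end{list}}

\appendix
\section{Definitions and facts related to treewidth}

A \emph{tree decomposition} of $G$ attaches a set of vertices, its \emph{bag}, to each node of a tree. Each edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. The treewidth is less than $k$ when some tree decomposition has all its bags of size at most $k$. Such a graph has the following classical properties (see Robertson and Seymour 1986).
\begin{itemize}
\item[(i)] \emph{Its minors have treewidth less than $k$.} Perform the deletions and identifications in the bags.

\item[(ii)] \emph{It has at most $(k-1)n$ edges other than loops.} Root the tree. A vertex whose highest bag is deepest has all its neighbors in that bag. Delete it and use induction.

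\item[(iii)] \emph{For every nonempty $S\subseteq V$, there is a partition $(L,Z,R)$ of $V$, possibly with empty parts, such that $|Z|\le k$, no edge joins $L$ to $R$, and $|S\cap L|,|S\cap R|\le2|S|/3$.} Root the tree, and let $Z$ be the bag of a deepest node whose subtree covers more than half of $S$. A component of $G-Z$ either is covered by the subtree of one child or avoids the subtree of that node. In both cases it contains at most half of $S$. Add the components to $L$ in decreasing order of their number of vertices in $S$, until $|S\cap L|\ge|S|/3$ or none is left. The remaining components form $R$.
\end{itemize}

\end{document}
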